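# Distortion-transmission trade-off at the data-rate limit in real-time transmission of Gauss–Markov sources

Claude

*Autonomous unpublished manuscript*

**Abstract**—Real-time transmission of the Gauss–Markov source $X_{t+1}=aX_t+W_t$ is studied for packets of finite size, so that no transmission resets the estimation error. When $|a|>1$, the distortion is finite only if the channel supplies more than $\log|a|$ nats per step. The known converse allows the distortion to grow as slowly as the inverse of the excess rate. We determine the true growth under three ways of charging for the channel, and it is faster in each case. If the fraction of steps with a transmission is at most $\alpha$, the distortion-transmission function behaves as $\exp((c+o(1))/\sqrt{\alpha-\alpha_c})$ near a critical value $\alpha_c$, with $c$ explicit. If one of $M$ symbols is sent at each step, the optimal distortion is within absolute constant factors of $\sigma^2/(M-|a|)^2$, for all $M>|a|$. If the entropy of the symbols is charged, the optimal rate is $\log|a|+(c'+o(1))/\sqrt D$ as the distortion $D$ grows, and we identify $c'$. The last exponent also holds for vector sources.

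The upper bounds use a companded quantizer driven by a token bucket, and a periodic scalar quantizer. The first converse shows that every good strategy confines a random walk to a strip. The other converses show that every quantizer threshold wastes a definite amount of rate, because later noise may carry the source across it.

**Index Terms**—Real-time communication, remote estimation, zero-delay coding, data-rate theorem.

## I. Introduction

### A. Motivation and literature overview

A sensor that reports to a remote monitor or controller usually works under two restrictions. Its reports must be used as soon as they are produced, and it can afford only limited use of its radio. The basic question is how small the estimation error can be for a given use of the radio.

Chakravorty and Mahajan [1] answered this question for symmetric random walks, when the number of packets is limited but a packet can hold an entire source symbol. Building on the structural results of [3], [4], they computed the resulting *distortion-transmission function*, and they later treated autoregressive sources [2]. Their solution relies on each packet resetting the error to zero. They note that, without such resets, little is known about the solutions of the dynamic programs of real-time coding [5], [6]. The existence and structure of optimal codes have since been studied in depth, but their performance for sources with memory is listed as an open problem in [7].

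We study the problem without resets for the Gauss–Markov source with coefficient $a$ and noise variance $\sigma^2$. The closest earlier results are of three kinds.

The first is the sequential rate-distortion bound [8]–[11]. A code of rate $R$ has distortion
$$
D\ \ge\ \frac{\sigma^2}{e^{2R}-a^2}. \tag{1}
$$
Entropy-coded quantizers approach such bounds to within about $0.254$ bit at high resolution [11], [13], [14]. An additive gap in rate gives no information about the distortion once $R$ is within that gap of the data-rate limit $\log|a|$.

The second kind locates the limit. Nair and Evans [10] showed that every rate above $\log|a|$ permits finite distortion. Kostina, Peres, Ranade and Sellke [15] showed that $\lfloor|a|\rfloor+1$ symbols per step suffice. For noise-free plants, Pearson, Hespanha and Liberzon [16] found the limit when silence is free and other symbols are costly. These results do not determine how large the optimal distortion is.

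The third kind concerns other models. For bounded disturbances and $M$ symbols per step, the optimal worst-case error is proportional to $1/(M-|a|)$; see [17]. That converse is a volume argument. It does not apply to random noise, where a code may neglect unlikely disturbances. In continuous time, one-bit packets are as good as real-valued ones for a class of continuous scalar sources [18], because such sources do not overshoot a threshold.

### B. Contributions

We give matching upper and lower bounds near the data-rate limit, over all causal strategies, including randomized ones. To our knowledge they are the first such bounds for random noise. They show that (1) has the wrong order there.

| Resource | Distance $\Delta$ to the limit | Order of (1) | Optimal distortion |
|---|---|---|---|
| Number of finite packets | $\alpha-\alpha_c$ | $1/\Delta$ | $\exp((c+o(1))/\sqrt\Delta)$ |
| Fixed rate | $M-\lvert a\rvert$ | $1/\Delta$ | of order $1/\Delta^2$, at all rates |
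| Entropy | $R-\log\lvert a\rvert$ | $1/\Delta$ | $(c'+o(1))^2/\Delta^2$ |

The constants $c$ and $c'$ are identified. In the second row we obtain the order, uniformly in all parameters, but not the constant.

### C. Notation

Logarithms are natural. $X_{1:t}$ stands for $(X_1,\dots,X_t)$. The symbols $H$, $h$ and $h_b$ denote entropy, differential entropy and the binary entropy function. $\Phi$ is the standard normal distribution function, and $|I|$ is the Lebesgue measure of a set $I$.

## II. Problem formulation

### A. The communication system

We make two assumptions.

**(A1)** $X_0=0$ and $X_{t+1}=aX_t+W_t$, where the $W_t$ are independent $\mathcal N(0,\sigma^2)$ variables.

**(A2)** The per-step distortion is the squared error.

At time $t\ge1$ the transmitter sends a symbol from a countable alphabet $\mathcal Y$, and the receiver forms an estimate:
$$
Y_t=f_t(X_{1:t},\omega),\qquad \hat X_t=g_t(Y_{1:t},\omega).
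$$
Here $\omega$ is independent of the source and known at both ends, which covers randomized strategies.

The *packet channel* has $\mathcal Y=\{\mathfrak E,1,\dots,M-1\}$ with $M\ge2$. The symbol $\mathfrak E$ means that nothing is transmitted, and $U_t=\mathbb 1\{Y_t\ne\mathfrak E\}$.

**Example 1.** Let $a=2$ and $M=3$. The source doubles at each step, and a packet holds one bit.

### B. The optimization problems

Let $D_t=\mathbb E(X_t-\hat X_t)^2$. The distortion, number of transmissions and rate of a strategy $(f,g)$ are
$$
D(f,g)=\limsup_{T\to\infty}\frac1T\sum_{t=1}^T D_t,\quad
N(f,g)=\limsup_{T\to\infty}\frac1T\sum_{t=1}^T \mathbb EU_t,\quad
R(f,g)=\limsup_{T\to\infty}\frac1T H(Y_{1:T}\mid\omega).
$$

*1) The packet setup.* For the packet channel, the distortion-transmission function is
$$
D^*(\alpha)=\inf\{D(f,g):N(f,g)\le\alpha\}. \tag{TRA}
$$
For $\alpha=1$ the constraint is void. Thus $D^*(1)$ is the optimal distortion of fixed-rate real-time coding with $M$ symbols [5], [6].

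*2) The entropy-coded setup.* For an unrestricted countable alphabet, let
$$
R^*(D)=\inf\{R(f,g):D(f,g)\le D\}. \tag{ENT}
$$
This is the causal rate-distortion function in the sense of Neuhoff and Gilbert [12].

### C. The main result

The capacity of the packet channel is $C(\alpha)=h_b(\alpha)+\alpha\log(M-1)$ for $\alpha\le1-1/M$. For $1<|a|<M$, define $\alpha_c\in(0,1-1/M)$ and $s>0$ by
$$
C(\alpha_c)=\log|a|,\qquad s=C'(\alpha_c)=\log\frac{(M-1)(1-\alpha_c)}{\alpha_c}.
$$

**Theorem 1.** *Let $1<|a|<M$. Then $D^*(\alpha)$ is finite if and only if $\alpha>\alpha_c$, and*
$$
\lim_{\alpha\downarrow\alpha_c}\sqrt{\alpha-\alpha_c}\,\log D^*(\alpha)=\pi\sqrt{2s\,\alpha_c(1-\alpha_c)}.
$$

**Theorem 2.** *There is an absolute constant $c_0>0$ such that, for every integer $M\ge2$ and every real $a$ with $|a|<M$,*
$$
\frac{c_0\,\sigma^2}{(M-|a|)^2}\ \le\ D^*(1)\ \le\ \frac{676\,\sigma^2}{(M-|a|)^2}.
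$$

The next result involves two constants. The first is
$$
\gamma=\int_{-\infty}^\infty h_b(\Phi(x))\,dx\approx1.806 .
$$
The second comes from a noise-free problem of cutting an interval.

**Definition 1.** Let $a>1$ and $F(x)=(2/x+x^2)/3$. A *refinement* of length $n$ is a sequence $\mathcal P_1,\dots,\mathcal P_n$ of finite partitions of a bounded interval $J$ into intervals, each refining its predecessor. Its cost is
$$
\frac1{n|J|}\sum_{t=1}^n\sum_{I\in\mathcal P_t}|I|\,F(a^t|I|).
$$
Let $\kappa_n(a)$ be the infimum of the cost over all $J$ and all refinements, and let $\kappa(a)=\sup_n\kappa_n(a)$.

Splitting a refinement in time and rescaling the second part shows that $n\kappa_n$ is superadditive. Hence $\kappa_n\to\kappa$. Since $F\ge F(1)=1$, we have $\kappa_n\ge1$, and $\kappa(a)=1$ for integer $a$. For any $a$, repeated halving keeps $a^t|I|$ in $[x_0,2x_0]$ with $x_0=3^{-1/3}$. Therefore $1\le\kappa(a)\le F(x_0)=F(2x_0)<1.13$.

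**Theorem 3.** *Let $|a|>1$. Then*
$$
\lim_{D\to\infty}\sqrt D\,\big(R^*(D)-\log|a|\big)=\frac{\gamma\,\sigma\,\kappa(|a|)^{3/2}}{|a|}\sqrt{\frac{|a|-1}{12(|a|+1)}}.
$$

**Theorem 4.** *Replace (A1) by $X_{t+1}=AX_t+W_t$ in $\mathbb R^d$, where all eigenvalues of $A$ have modulus greater than one and the Gaussian noise has positive definite covariance. Then $\sqrt D\,(R^*(D)-\log|\det A|)$ lies between two positive constants for all large $D$.*

## III. Proof of the main result

Replacing $X_t$ by $(-1)^tX_t$ if necessary, we take $a\ge0$. Sec. III-A constructs a strategy for any finite-state constraint on the channel. Sec. III-B applies it to a token bucket and proves Theorem 1. Sec. III-C expresses the excess rate as a conditional entropy and bounds it from both sides. Sec. III-D deduces Theorems 2–4.

### A. A companding strategy

For a density $p$ on $\mathbb R$, define its *length*
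$$
\ell(p)=\Big(\int p^{1/3}\Big)^{3/2}.
$$
This functional is familiar from high-resolution quantization [19]. Scaling a random variable by $a$ multiplies its length by $a$.

**Lemma 1.** *Let $p$ be log-concave. Then its variance is at most $\ell(p)^2$, and convolution with $\mathcal N(0,\sigma^2)$ increases its length by at most $26\sigma$.*

See Appendix A for the proof.

A *schedule* consists of a finite set of states and, for each state $b$, a set of permitted symbols $y$, each with a successor state $b\cdot y$.

**Proposition 1.** *Suppose a positive function $v$ on the states and a number $\Lambda>a$ satisfy $\sum_y v(b\cdot y)\ge\Lambda v(b)$ for all $b$, where the sum is over permitted symbols. Then some deterministic strategy obeys the schedule and has*
$$
D(f,g)\le\Big(\frac{26\,\sigma}{\Lambda-a}\cdot\frac{\max v}{\min v}\Big)^2 .
$$

*Proof.* Let $p$ be the density of $X_t$ given $Y_{1:t-1}$, and let $b=b_{t-1}$ be the current state. Cut the line into consecutive intervals $I_y$, one for each permitted symbol, such that
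$$
\int_{I_y}p^{1/3}=w_y\int p^{1/3},\qquad w_y=\frac{v(b\cdot y)}{\sum_{y'}v(b\cdot y')}.
$$
The transmitter names the interval that contains $X_t$. The receiver outputs the conditional mean.

Restriction to an interval, scaling and Gaussian convolution preserve log-concavity, so all conditional densities are log-concave. This observation is also used in [20].

Let $\ell_t^-$ and $\ell_t$ be the lengths of the conditional density of $X_t$ before and after $Y_t$ is received, with $\ell_0=0$. If $I_y$ has conditional probability $P_y$, then on $\{Y_t=y\}$ we have $\ell_t^2=w_y^3(\ell_t^-)^2/P_y$. Hence
$$
\mathbb E\Big[\frac{\ell_t^2}{v(b_t)^2}\,\Big|\,Y_{1:t-1}\Big]
=(\ell_t^-)^2\sum_y\frac{w_y^3}{v(b\cdot y)^2}
=\frac{(\ell_t^-)^2}{\big(\sum_y v(b\cdot y)\big)^2}
\le\frac{(\ell_t^-)^2}{\Lambda^2v(b)^2}.
$$
By Lemma 1, $\ell_t^-\le a\ell_{t-1}+26\sigma$. (For $t=1$ or $a=0$, use that $\mathcal N(0,\sigma^2)$ has length less than $6\sigma$.) By Minkowski's inequality, the $L^2$ norm $r_t$ of $\ell_t/v(b_t)$ satisfies
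$$
r_t\le\frac{ar_{t-1}+26\sigma/\min v}{\Lambda}.
$$
Thus $r_t\le26\sigma/((\Lambda-a)\min v)$ for all $t$. Finally, $D_t\le\mathbb E\ell_t^2\le r_t^2(\max v)^2$. ∎

### B. The constrained number of transmissions

Throughout this subsection $1<a<M$.

**Proposition 2.** $\displaystyle\limsup_{\alpha\downarrow\alpha_c}\sqrt{\alpha-\alpha_c}\,\log D^*(\alpha)\le\pi\sqrt{2s\alpha_c(1-\alpha_c)}$.

*Proof.* Fix $\varepsilon>0$ and let $\Delta=\alpha-\alpha_c$ be small. Put
$$
m=\lceil\Delta^{-2}\rceil,\qquad \rho=\frac{\lfloor m\alpha\rfloor}{m},\qquad
K=\Big\lceil(1+\varepsilon)\pi\sqrt{\frac{\alpha_c(1-\alpha_c)}{2s\Delta}}\Big\rceil,\qquad \psi=\frac\pi K .
$$
The states are the multiples of $1/m$ in $(0,K)$, and they evolve by $b_t=b_{t-1}+\rho-U_t$. A symbol is permitted if the new state is again in $(0,K)$. On every sample path, $\sum_{t\le T}U_t\le\alpha T+K$.

We use a sine eigenfunction, as in the analysis of charge-constrained codes [21]:
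$$
v(b)=e^{s'b}\sin(\psi b),\qquad e^{s'}=(M-1)\frac{\sin(\psi(1-\rho))}{\sin(\psi\rho)}.
$$
The identity $\sin z\sin(x+y)+\sin y\sin(x-z)=\sin x\sin(y+z)$ gives
$$
v(b+\rho)+(M-1)\,v(b+\rho-1)=\Lambda v(b),\qquad
\Lambda=\frac{(M-1)^\rho\sin\psi}{\sin(\psi\rho)^{\rho}\,\sin(\psi(1-\rho))^{1-\rho}}.
$$
On $(-1,0]\cup[K,K+1)$ we have $v\le0$, so dropping forbidden symbols can only increase the left side. Expanding the sines,
$$
\log\Lambda=C(\rho)-\tfrac12\psi^2\rho(1-\rho)+O(\psi^4)
=\log a+s\Delta\big(1-(1+\varepsilon)^{-2}+o(1)\big).
$$
Thus $\Lambda-a$ is positive and of order $\Delta$. Also $s'\to s$ and $\max v/\min v\le e^{s'K}/\sin(\psi/m)$. Proposition 1 gives
$$
\log D^*(\alpha)\le 2s'K+O(\log(1/\Delta)).
$$
Let $\Delta\to0$ and then $\varepsilon\to0$. ∎

**Proposition 3.** $\displaystyle\liminf_{\alpha\downarrow\alpha_c}\sqrt{\alpha-\alpha_c}\,\log D^*(\alpha)\ge\pi\sqrt{2s\alpha_c(1-\alpha_c)}$.

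See Appendix B for the proof. Since $D^*$ is decreasing, Propositions 2 and 3 prove Theorem 1, including the assertion about finiteness.

### C. The excess rate as an equivocation

Let $a>1$, and rescale the source so that $\sigma^2=a^2-1$. The limit $\Theta=\lim_t a^{-t}X_t$ is then standard normal, and
$$
a^t\Theta=X_t+Z_t, \tag{2}
$$
where $Z_t$ is standard normal and independent of $X_{1:t}$. Tracking the source thus amounts to describing $\Theta$ ever more finely, a viewpoint related to that of [22]. Define the *equivocation*
$$
E(f,g)=\limsup_{T\to\infty}\frac1TH(Y_{1:T}\mid\Theta,\omega).
$$

**Lemma 2.** *If $D(f,g)<\infty$, then $R(f,g)=\log a+E(f,g)$.*

*Proof.* We have $H(Y_{1:T}\mid\omega)=I(\Theta;Y_{1:T}\mid\omega)+H(Y_{1:T}\mid\Theta,\omega)$. The mutual information is at most $I(\Theta;X_T)=T\log a$. By (2), $a^{-T}\hat X_T$ estimates $\Theta$ with mean square error $a^{-2T}(1+D_T)$. So the mutual information is at least $T\log a-\frac12\log(1+D_T)$. Finally, $D_T=O(T)$. ∎

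Put $\beta=\gamma(1-1/a)$.

**Proposition 4.** *For all $a_0>1$ and $\varepsilon>0$ there is $L_0$ such that, for all $a\ge a_0$, all $L\ge L_0$ and every strategy,*
$$
E(f,g)+\frac{6\beta}{L^3}D(f,g)\ \ge\ (1-\varepsilon)\frac{3\beta}{2L}\,\kappa_{\lceil\sqrt L\rceil}(a).
$$

**Proposition 5.** *For every $\varepsilon>0$ and all large $D$, some deterministic strategy has distortion at most $D$ and equivocation at most $(1+\varepsilon)\beta\kappa(a)^{3/2}/\sqrt{12D}$.*

See Appendices C and D for the proofs.

### D. The entropy-coded and fixed-rate problems

*Proof of Theorem 3.* Apply Proposition 4 with $L=\sqrt{12D/\kappa}$. For large $D$, a strategy with distortion at most $D$ has
$$
E\ \ge\ (1-2\varepsilon)\frac{3\beta\kappa}{2L}-\frac{\beta\kappa}{2L}=(1-3\varepsilon)\frac{\beta\kappa^{3/2}}{\sqrt{12D}}.
$$
With Lemma 2 and Proposition 5, the limit in the theorem is $\beta\kappa^{3/2}/\sqrt{12}$. Undoing the rescaling multiplies it by $\sigma/\sqrt{a^2-1}$. ∎

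*Proof of Theorem 2.* The upper bound is Proposition 1 with a single state, $v=1$ and $\Lambda=M$.

For the lower bound, let $\delta=\log(M/a)$. Take $L_0$ from Proposition 4 with $a_0=3/2$ and $\varepsilon=1/6$, and set $\delta_0=\min\{\log(4/3),\gamma/(3L_0)\}$.

If $\delta\ge\delta_0$ (including $a=0$), the known bound (1) with $R=\log M$ gives
$$
D^*(1)\ge\frac{\sigma^2}{M^2-a^2}\ge\frac{1-e^{-\delta_0}}2\cdot\frac{\sigma^2}{(M-a)^2}.
$$

If $\delta<\delta_0$, then $a>3/2$ and $L=\beta/\delta\ge L_0$. By Lemma 2, every strategy of finite distortion has $E\le\delta$. Proposition 4 and $\kappa_n\ge1$ give $D(f,g)\ge L^2/24$ in rescaled units. Since $\delta\le(M-a)/a$, in the original units
$$
D^*(1)\ge\frac{\sigma^2}{a^2-1}\cdot\frac{\beta^2}{24\delta^2}
\ge\frac{\gamma^2(a-1)}{24(a+1)}\cdot\frac{\sigma^2}{(M-a)^2}
\ge\frac{\gamma^2}{120}\cdot\frac{\sigma^2}{(M-a)^2}.\qquad∎
$$

*Proof of Theorem 4.* Let $\Theta=\lim_tA^{-t}X_t$. Then $A^t\Theta=X_t+Z_t$, where $Z_t$ is independent of $X_{1:t}$ and has the law of $\Theta$. The proof of Lemma 2 gives $R=\log|\det A|+E$ whenever the distortion is finite.

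For the upper bound, quantize each coordinate of $X_t$ uniformly with step $L$. The distortion is at most $dL^2/4$. Given $\Theta$, each coordinate has bounded variance, while the variance of its conditional mean tends to infinity. The threshold-by-threshold estimate (13) of Appendix D then gives $E=O(1/L)$.

For the lower bound, pick an eigenvalue of $A$, let $a$ be its modulus, and let $r\ne0$ lie in the associated real eigenline or eigenplane. The norms of $r_t=a^{-t}A^tr$ are bounded away from zero and infinity. For small $\sigma_0>0$ we may therefore write
$$
W_t=\sigma_0\xi_tr_{t+1}+W'_t,
$$
where the $\xi_t$ are independent standard normals, independent of the sequence $W'$.

Then $X_t$ equals $x_tr_t$ plus a function of $W'$, where $x_{t+1}=ax_t+\sigma_0\xi_t$. Likewise, $\Theta$ equals $r\lim_t a^{-t}x_t$ plus a function of $W'$. Include $W'$ in $\omega$. This turns the given strategy into one for the scalar source $x_t$, with distortion $O(D)$ and no larger equivocation. Proposition 4, with $L$ a suitable multiple of $\sqrt D$, bounds $\sqrt D\,E$ below by a positive constant. ∎

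## IV. An example: The doubling source

In Example 1, $\alpha_c$ solves $h_b(\alpha)=(1-\alpha)\log2$. This gives $\alpha_c\approx0.227$ and $s\approx1.918$. By Theorem 1,
$$
\log D^*(\alpha)\sim\frac{c}{\sqrt{\alpha-\alpha_c}},\qquad c\approx2.58 .
$$
With real-valued packets, transmitting at every fifth step gives distortion $(0+1+5+21+85)\sigma^2/5=22.4\sigma^2$. With one-bit packets, every strategy that transmits this rarely has infinite distortion.

For the entropy-coded problem, $\kappa(2)=1$ and Theorem 3 reads
$$
R^*(D)=\log2+(1+o(1))\frac{\gamma\sigma}{12\sqrt D}.
$$
Bound (1) gives only $\log2+(1+o(1))\sigma^2/(8D)$.

The strategy of Appendix D is simple in this case. Once every $k$ steps, quantize $X_t$ with thresholds at all multiples of $L$. At the other steps, keep only the odd multiples, because the even ones are images of thresholds already used. This strategy is asymptotically optimal as $L\to\infty$ and then $k\to\infty$.

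## V. Conclusion

We determined how the optimal distortion of real-time transmission diverges at the data-rate limit when packets cannot reset the error.

### A. Salient features of the trade-offs

Two effects are missing from (1).

1. *Thresholds waste rate.* When the receiver's uncertainty has width $L$, the source is close to a threshold with probability of order $1/L$. Later noise may then carry it across, and part of the symbol is wasted. This produces the inverse-square law. In particular, Gaussian noise is as harmful, up to constants, as worst-case noise of amplitude $\sigma$.
2. *Silence carries less information than a packet.* Near $\alpha_c$, the logarithm of the uncertainty therefore moves like a random walk. Confining it to a strip of width $B$ costs rate of order $1/B^2$, and the distortion is about $e^{2B}$. A related mechanism underlies the square-root law of Berry and Gallager [23] for power and delay.

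### B. Comments on the assumptions

The Gaussian law in (A1) matters most in Proposition 4, where it determines the constant $\gamma$. The other arguments rely mainly on log-concavity, light tails and a bounded noise density.

We have not determined the limiting constant in Theorem 2, a closed form for $\kappa(a)$ at non-integer $a$, or the vector versions of Theorems 1 and 2.

### C. Deterministic implementation and control

All the strategies constructed here are deterministic, and the token bucket meets the transmission constraint on every sample path.

The results also apply to the plant $X_{t+1}=aX_t+V_t+W_t$, where the control $V_t$ is chosen by the receiver. Both ends can subtract the effect of past controls. The least achievable long-term mean square of the state is therefore $\sigma^2+a^2D^*(\alpha)$.

## Appendix A: Proof of Lemma 1

Let $\bar p=p(x_0)$ be the maximum of $p$, and write $\ell=\ell(p)$. Clearly $\int p^{1/3}\ge\bar p^{-2/3}$. Log-concavity gives $p(x_0+x/3)\ge p(x_0+x)^{1/3}\bar p^{2/3}$, and integrating gives $\int p^{1/3}\le3\bar p^{-2/3}$. Thus
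$$
1/\bar p\ \le\ \ell\ \le\ 3^{3/2}/\bar p. \tag{3}
$$
A log-concave density of unit variance is bounded by one [24, Lemma 5.5]. Hence the variance of $p$ is at most $\bar p^{-2}\le\ell^2$.

Let $p'$ be the convolution of $p$ with the law of $W\sim\mathcal N(0,\sigma^2)$.

Suppose first that $\ell\le\sigma$. Then $p'$ has variance at most $2\sigma^2$. Any density with variance $V$ has supremum at least $(12V)^{-1/2}$. So (3) gives $\ell(p')\le18\sqrt2\,\sigma<26\sigma$.

Suppose now that $\ell>\sigma$. The level sets $I_u=\{p^{1/3}>u\}$ are intervals. By Minkowski's inequality,
$$
p'(x)^{1/3}=\big\|p^{1/3}(x-W)\big\|_{L^3}\le\int_0^{\bar p^{1/3}}\mathbb P(x-W\in I_u)^{1/3}\,du .
$$
For any interval $I$, the bound $\mathbb P(W>r)\le\frac12e^{-r^2/2\sigma^2}$ gives
$$
\int\mathbb P(x-W\in I)^{1/3}dx\le|I|+2\int_0^\infty\mathbb P(W>r)^{1/3}dr\le|I|+3.5\sigma .
$$
Using (3), we obtain
$$
\int p'^{1/3}\le\ell^{2/3}+3.5\sigma\bar p^{1/3}\le\ell^{2/3}(1+6.1\sigma/\ell).
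$$
So $\ell(p')-\ell\le\ell\,[(1+6.1\sigma/\ell)^{3/2}-1]$. By convexity the right side decreases in $\ell$, and at $\ell=\sigma$ it is less than $18\sigma$. ∎

## Appendix B: Proof of Proposition 3

Take $\sigma=1$, and put $\delta=s(\alpha-\alpha_c)$ and $V=s^2\alpha_c(1-\alpha_c)$. Suppose the proposition fails. Then there are $0<b<\pi\sqrt{V/2}$ and a sequence $\delta\downarrow0$ with strategies satisfying
$$
N(f,g)\le\alpha,\qquad D(f,g)\le e^{2B},\qquad B=b/\sqrt\delta .
$$
Fix a large $k$ and let $n=\lceil k/\delta\rceil$.

### A. An almost increasing process

Let $w$ be the law on $\mathcal Y$ that gives $\mathfrak E$ probability $1-\alpha_c$ and is uniform on the other symbols. Then
$$
-\log w(Y_t)=\log a+s(U_t-\alpha_c). \tag{4}
$$
Let $p_t$ be the density of $X_t$ given $(Y_{1:t-1},\omega)$, and define
$$
Q_t=-\log p_t(X_t),\qquad S_t=s\sum_{i<t}(U_i-\alpha_c),\qquad G_t=Q_t+S_t .
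$$
Since $p_t$ is a convolution with the noise density, $Q_t\ge0$.

For $t<u$, (4) gives
$$
e^{-(G_u-G_t)}=\frac{a^{u-t}\,w(Y_{t:u-1})\,p_u(X_u)}{p_t(X_t)},
$$
where $w$ is extended to words as a product. Bound the numerator by its sum over all possible words $Y_{t:u-1}$. Condition on $(Y_{1:t-1},\omega)$ and on the noise $X_u-a^{u-t}X_t$, and integrate over $X_t$. The denominator cancels against the density of $X_t$, and each word contributes at most its $w$-probability. Hence
$$
\mathbb E\,e^{-(G_u-G_t)}\le1 . \tag{5}
$$

### B. A random block

For a fixed strategy, $D_T=O(T)$, so
$$
\mathbb EQ_T=h(X_T\mid Y_{1:T-1},\omega)\le\log M+\tfrac12\log(2\pi eD_T)=o(T).
$$
It follows that
$$
\mathbb EG_T\le\delta T+o(T),\qquad H(Y_{1:T-1})\ge h(X_T)-\mathbb EQ_T\ge T\log a-o(T).
$$

Let $T=1+jn$. Draw $t$ uniformly from $\{1,1+n,\dots,1+(j-1)n\}$, independently of everything else, and let $\bar P$ be the law of $Y_{t:t+n-1}$. For $j$ large enough,
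$$
\mathbb E[G_{t+n}-G_t]\le k+1,\qquad
\mathbb E\sum_{u=t}^{t+n}(X_u-\hat X_u)^2\le3ne^{2B},\qquad
\mathrm{KL}(\bar P\,\|\,w^{n})\le k+1. \tag{6}
$$
The first bound follows by telescoping. The third follows from (4), convexity of relative entropy and subadditivity of entropy.

### C. Confinement

The following statements hold with probability tending to one as $\delta\to0$. All times range over $t,\dots,t+n$.

First, $|X_u-\hat X_u|\le ne^B$ for all $u$, by (6) and Markov's inequality. Given $(Y_{1:u-1},\omega)$, the estimate $\hat X_u$ has at most $M$ possible values. Therefore
$$
\mathbb P\big(Q_u>B+3\log n,\ |X_u-\hat X_u|\le ne^B\big)\le2Mne^B\cdot e^{-B}n^{-3}=2M/n^2 .
$$
So $0\le Q_u\le B+3\log n$ for all $u$.

Second, (5) and a union bound give $G_{u'}-G_u\ge-3\log n$ for all $u<u'$. By (5), the negative part of $G_{t+n}-G_t$ has mean at most one. By (6), its positive part has mean at most $k+2$, so $G_{t+n}-G_t\le\log n$. Thus $G_u-G_t\in[-3\log n,4\log n]$ for all $u$.

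Let $\mathcal E$ be the event that $\max_uS_u-\min_uS_u\le B+10\log n$. It depends only on $Y_{t:t+n-1}$. Since $S=G-Q$, we have shown that $\bar P(\mathcal E)\to1$.

### D. Change of measure

Under $w^n$, the process $S$ is a centered random walk with step variance $V$. Also $(B+10\log n)/\sqrt n\to b/\sqrt k$. By Donsker's theorem,
$$
\limsup_{\delta\to0}w^n(\mathcal E)\le\mathbb P\big(\mathcal R\le b/\sqrt{kV}\big),
$$
where $\mathcal R$ is the range of standard Brownian motion on $[0,1]$. Its law [25] satisfies $x^2\log\mathbb P(\mathcal R\le x)\to-\pi^2/2$ as $x\downarrow0$.

Combine this with (6) and the inequality $\mathrm{KL}(\bar P\|w^n)\ge\bar P(\mathcal E)\log(1/w^n(\mathcal E))-\log2$. We obtain
$$
k+1+\log2\ \ge\ (1-o(1))\frac{\pi^2V}{2b^2}\,k\qquad\text{as }k\to\infty .
$$
This contradicts $b^2<\pi^2V/2$. ∎

## Appendix C: Proof of Proposition 4

Put
$$
\mu=6\beta/L^3,\qquad m=\lceil\sqrt L\rceil,\qquad t_0=\lceil2\log_aL\rceil,\qquad n=t_0+m .
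$$
All estimates below are uniform in $a\ge a_0$.

### A. Reduction to one block

It suffices to show that every deterministic strategy satisfies
$$
H(Y_{1:n}\mid\Theta)+\mu\sum_{t=1}^nD_t\ \ge\ (1-\varepsilon)\,n\,\frac{3\beta}{2L}\kappa_m. \tag{7}
$$
Indeed, the chain rule gives
$$
H(Y_{1:kn}\mid\Theta,\omega)\ge\sum_{j=0}^{k-1}H(Y_{jn+1:jn+n}\mid\Theta,X_{1:jn},\omega).
$$
Given $(X_{1:jn},\omega)$, the process $X_{jn+t}-a^tX_{jn}$ is a fresh copy of the source, and its limit variable is $a^{jn}\Theta-X_{jn}$. The strategy acts on this copy as a deterministic strategy with the same errors. Applying (7) to each block proves the proposition.

### B. The law of the symbols varies slowly with $\Theta$

Define
$$
q_t(y|\theta)=\mathbb P(Y_{1:t}=y\mid\Theta=\theta),\qquad
\bar q_t(\theta)=\max_yq_t(y|\theta),
$$
$$
H(\theta)=H(Y_{1:n}\mid\Theta=\theta),\qquad
d_t(\theta)=\mathbb E[(a^t\theta-\hat X_t)^2\mid\Theta=\theta].
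$$
By (2), $\mathbb Ed_t(\Theta)=D_t+1$.

The word $Y_{1:t}$ is conditionally independent of $\Theta$ given $X_t$. Given $\Theta=\theta$, the variable $X_t$ is normal with mean $va^t\theta$ and variance $v$, where $v=1-a^{-2t}$.

By the Neyman–Pearson lemma, a $[0,1]$-valued function with mean $\Phi(z)$ under $\mathcal N(0,1)$ has mean at most $\Phi(z+|u|)$ under $\mathcal N(u,1)$. This yields the following standard Gaussian smoothing bound (compare [26]):
$$
q_t(y|\theta')\le\Phi\big(\Phi^{-1}(q_t(y|\theta))+a^t|\theta-\theta'|\big). \tag{8}
$$

In particular, $\bar q_t$ is continuous and $B_t=\{\bar q_t\le1/2\}$ is closed. The open sets $\{q_t(y|\cdot)>1/2\}$ are disjoint and cover the complement of $B_t$. So on each interval that avoids $B_t$, one fixed word has probability above $1/2$. We call its estimate $a^{-t}\hat X_t$ the *dominant estimate* on that interval.

Let $\eta(\rho)=h_b(\Phi(\rho))$. This function decreases on $[0,\infty)$, where its integral is $\gamma/2$. A distribution whose largest probability is at most $p$, with $p\ge1/2$, has entropy at least $h_b(p)$. Hence (8) gives, for $t\le n$,
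$$
H(\theta)\ge\eta\big(a^t\operatorname{dist}(\theta,B_t)\big),\qquad
\bar q_t(\theta)\ge e^{-H(\theta)}\ge1-H(\theta). \tag{9}
$$

### C. Construction of a refinement

Fix an open interval $J$ of length $La^{-t_0}\le1/L$, a large constant $K$, and $\rho\in(0,K]$. For $t_0<t\le n$, define
$$
\mathcal N_t=\{\theta:\operatorname{dist}(\theta,B_t)\le\rho a^{-t}\},\qquad
A_t=A_{t-1}\setminus\mathcal N_t,\qquad A_{t_0}=J .
$$
Let $\mathcal U(\rho)=J\setminus A_n$, and put
$$
H_J=\int_JH(\theta)\,d\theta,\qquad D_J=\mu\sum_{t=t_0+1}^n\int_Jd_t(\theta)\,d\theta .
$$
By (9) and Fubini's theorem,
$$
\int_0^K|\mathcal U(\rho)|\,(-\eta'(\rho))\,d\rho\le H_J,\qquad
|\mathcal U(\rho)|\le H_J/\eta(K). \tag{10}
$$

Start from $\mathcal P_{t_0}=\{J\}$. Obtain $\mathcal P_t$ from $\mathcal P_{t-1}$ in two steps.

1. Make one *true cut* in each component of $\mathcal N_t$ that is contained in $A_{t-1}$.
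2. Halve cells repeatedly while $a^t|I|>KL$. Call these *auxiliary cuts*.

By induction, any two components of $A_t$ are separated by a cut. So each cell of $\mathcal P_t$ meets at most one component of $A_t$.

Let $N_t$ be the number of cells of $\mathcal P_t$. With sums over $t_0<t\le n$, put
$$
\mathcal V=\frac\mu{12}\sum_t\sum_{I\in\mathcal P_t}a^{2t}|I|^3 .
$$
Rescaling $J$ by $a^{t_0}/L$ and applying Definition 1 gives
$$
\frac{3\beta}{2L}\,m\kappa_m|J|\ \le\ \beta\sum_ta^{-t}N_t+\mathcal V . \tag{11}
$$

### D. The number of cells

Summation by parts gives
$$
\beta\sum_ta^{-t}N_t\le\gamma\sum_ta^{-t}(N_t-N_{t-1})+\gamma|J|/L .
$$

A true cut at time $t$ lies in a component of length at least $2\rho a^{-t}$. These components are disjoint subsets of $\mathcal U(\rho)$, also across different times. So true cuts contribute at most $\gamma|\mathcal U(\rho)|/(2\rho)$ to the right side.

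The cell immediately to the left of an auxiliary cut made at time $t$ has $a^t|I|>KL/2$. For that cell, $a^{-t}\le8a^{2t}|I|^3/(KL)^3$. So auxiliary cuts contribute at most $\varepsilon_K\mathcal V$, where $\varepsilon_K=16/((1-1/a_0)K^3)$.

### E. The sizes of the cells

For $I\in\mathcal P_t$, let $\theta_I$ be the point of the closure of $I$ nearest to the dominant estimate on $I\cap A_t$. If $I\cap A_t$ is empty, take any point of $I$. Let $I_t(\theta)$ be the cell containing $\theta$, and define
$$
\mathcal T(\theta)=\mu\sum_ta^{2t}(\theta-\theta_{I_t(\theta)})^2 .
$$
Then $\mathcal V\le\int_J\mathcal T$. Also $\mathcal T\le\zeta$, where $\zeta=m\mu K^2L^2$ tends to zero as $L\to\infty$.

For $\theta\in A_n$, (9) gives
$$
\mu\sum_td_t(\theta)\ge(1-H(\theta))\,\mathcal T(\theta)\ge\mathcal T(\theta)-\zeta H(\theta).
$$
On $\mathcal U(\rho)$ we use $\mathcal T\le\zeta$ and (10). Therefore
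$$
\mathcal V\le D_J+\zeta\big(1+1/\eta(K)\big)H_J .
$$

### F. Averaging

Substituting the last two subsections in (11), for every $\rho\in(0,K]$,
$$
\Big(\frac{3\beta}{2L}m\kappa_m-\frac\gamma L\Big)|J|
\le\frac{\gamma}{2\rho}|\mathcal U(\rho)|+(1+\varepsilon_K)\Big(D_J+\zeta\big(1+1/\eta(K)\big)H_J\Big). \tag{12}
$$
The weight $(2\rho/\gamma)(-\eta'(\rho))$ is a probability density on $(0,\infty)$. Let $z_K$ be its mass on $(0,K]$. Average (12) over $(0,K]$ with this weight. By (10), the first term on the right averages to at most $H_J/z_K$.

Choose $K$ so large that $z_K$ is close to one and $\varepsilon_K$ is small. Then take $L$ large. Since $\kappa_m\ge1$ and $m\to\infty$, we obtain
$$
H_J+D_J\ge(1-\varepsilon/2)\frac{3\beta}{2L}\,m\kappa_m|J| .
$$

Tile the line with such intervals $J$. Multiply each inequality by the infimum of the standard normal density on $J$, and sum. As $L\to\infty$, these infima times $|J|$ have a sum tending to one, and $m/n\to1$. Replacing $\mathbb Ed_t(\Theta)$ by $D_t$ costs at most $n\mu=O(n\beta/L^3)$. This proves (7). ∎

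## Appendix D: Proof of Proposition 5

### A. Choice of a refinement

For large $k$, take a refinement of an interval $J$, of length $k$ and cost at most $\kappa+1/k$. Let $N_i$ be the number of cells of $\mathcal P_i$, with $N_0=0$. Put
$$
u_i=\frac{a^{-i}N_i}{|J|},\qquad v_i=\frac{a^{2i}}{|J|}\sum_{I\in\mathcal P_i}|I|^3 .
$$
The cost is the average of $(2u_i+v_i)/3$, so $\sum_iu_i\le2k$. Hence some $j\in[k-\sqrt k,k]$ has $u_j\le2\sqrt k$.

Keep only the first $j$ partitions. Let $u$ and $v$ be the averages of $u_i$ and $v_i$ over $i\le j$. As $k\to\infty$, we have $(2u+v)/3\le\kappa+o(1)$. So $v$ is bounded, and the arithmetic-geometric mean inequality gives
$$
u\sqrt v\le\kappa^{3/2}+o(1).
$$

### B. The strategy

Extend the partitions periodically to the whole line. Let $\mathcal C_1$ be the set of endpoints of $\mathcal P_1$. For $i\ge2$, let $\mathcal C_i$ consist of the endpoints of $\mathcal P_i$ that are not endpoints of $\mathcal P_{i-1}$.

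Divide time into periods of length $j$. At the $i$th step of a period, at time $t$, the transmitter quantizes $\xi_i=a^{-i}X_t/L$ with the thresholds $\mathcal C_i$.

At the first step, the receiver learns the cell $I_1\in\mathcal P_1$ that contains $\xi_1$. At step $i\ge2$, it selects the cell $I_i\in\mathcal P_i$ inside $I_{i-1}$ that is nearest to $\xi_i$. This cell is determined by the received symbol. At each step it outputs $La^i$ times the midpoint of $I_i$.

### C. Distortion

In late periods, $\xi_1$ modulo $|J|$ is asymptotically uniform in total variation. It is independent of the differences $\xi_i-\xi_1$, which are Gaussian of order $1/L$.

As $L\to\infty$, the cell $I_i$ therefore contains $\xi_1$ with probability tending to one. In every case $I_i\subset I_1$, so the distance from $\xi_i$ to the midpoint of $I_i$ is at most $|J|+|\xi_i-\xi_1|$. Dominated convergence gives
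$$
D(f,g)=(1+o(1))\,L^2v/12\qquad\text{as }L\to\infty .
$$

### D. Equivocation

The symbol $Y_t$ is a function of the indicators $\mathbb 1\{X_t>x\}$, where $x$ ranges over the thresholds $La^i\mathcal C_i$. Given $\Theta$, the variable $X_t$ is normal with variance at most one. Hence
$$
H(Y_t\mid\Theta)\le\mathbb E\sum_x h_b\Big(\Phi\big(\mathbb E[X_t\mid\Theta]-x\big)\Big). \tag{13}
$$
The sum is a bounded periodic function of $\mathbb E[X_t\mid\Theta]$, a Gaussian variable whose variance tends to infinity. So the right side of (13) tends to $\gamma$ times the density of the thresholds. At step $i$ this density is $a^{-i}(N_i-N_{i-1})/(L|J|)$.

Averaging over a period and summing by parts,
$$
E(f,g)\le\frac1L\Big(\beta u+\frac{\gamma u_j}{aj}\Big)\le\frac{\beta u+O(k^{-1/2})}{L}.
$$
Fix $k$ large. For large $D$, take $L$ to be $\sqrt{12D/v}$ times a fixed factor slightly below one. The distortion is then at most $D$, and the equivocation is at most $(1+\varepsilon)\beta\kappa^{3/2}/\sqrt{12D}$. ∎
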